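\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\tw}{tw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf A Simple Construction of\\ Tree-Decompositions with Small Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Settling a conjecture of Ding and Oporowski, Wood [2025] proved that graphs of treewidth $k$ admit tree-decompositions of width at most $14k+13$ in which no vertex $v$ lies in more than $\deg(v)+1$ bags. We give a simpler proof. It consists of one short induction, together with the classical fact that deleting a single bag halves a weighted graph. The new idea is to let each edge pay for a bag at both of its ends. The proof gives width $13k+12$, on a tree of maximum degree 4 rather than 6. A small variation gives width $8k+7$.
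\end{abstract}

\section{Introduction}

A tree-decomposition covers a graph by small overlapping sets arranged along a tree. Since the work of Robertson and Seymour~\cite{RS-II}, most attention has gone to the size of these sets. This paper concerns the number of sets that contain a given vertex.

A \defn{tree-decomposition} of a graph\footnote{Graphs are finite and simple. For $C\subseteq V(G)$, we write $N_G(C)$ for the set of vertices outside $C$ with a neighbour in $C$.} $G$ assigns a \defn{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree $T$, so that:
\begin{itemize}
\item the two ends of each edge of $G$ share a bag, and
\item the nodes whose bags contain any given vertex of $G$ form a non-empty subtree of $T$.
\end{itemize}
Its \defn{width} is $\max_x|B_x|-1$, its \defn{degree} is the maximum degree of $T$, and it is \defn{rooted} if $T$ is. The least width of a tree-decomposition of $G$ is the \defn{treewidth} $\tw(G)$. The \defn{spread} of a vertex is the number of nodes whose bags contain it.

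\subsubsection*{Spread and Degree}

Ding and Oporowski~\cite{DO95} showed that every vertex $v$ can be given spread $O_k(\deg(v)+1)$, where $k$ is the treewidth, if the width is allowed to be exponential in $k$. They conjectured that the spread need not depend on $k$. Wood~\cite{Wood25} proved this, with linear width.

\begin{thm}[\cite{Wood25}]
\label{Wood}
If $\tw(G)=k$, then $G$ has a tree-decomposition of width at most $14k+13$ in which every vertex $v$ has spread at most $\deg_G(v)+1$.
\end{thm}

Wood also showed that the degree can be taken to be at most 6. Bodlaender and Groenland~\cite{BG26} reduced the width to $(3+\varepsilon)(k+1)$, but with spread $O_\varepsilon(\deg(v)+1)$, so their result does not imply Theorem~\ref{Wood}. See~\cite{DKKW} for a table of the known trade-offs. As far as we know, Wood's is the only previous proof of Theorem~\ref{Wood}.

We give a simpler proof, which also improves both the width and the degree.

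\begin{thm}
\label{Main}
If $\tw(G)=k$, then $G$ has a tree-decomposition of width at most $13k+12$ and degree at most $4$ in which every vertex $v$ has spread at most $\deg_G(v)+1$.
\end{thm}

Returning to degree 6, the same induction gives a considerably smaller width.

\begin{thm}
\label{Eight}
If $\tw(G)=k$, then $G$ has a tree-decomposition of width at most $8k+7$ and degree at most $6$ in which every vertex $v$ has spread at most $\deg_G(v)+1$.
\end{thm}

\subsubsection*{Method}

We use the standard recursion of Robertson and Seymour~\cite{RS-XIII}, which builds a tree-decomposition from the root down. It carries a set of vertices that must lie in the next bag, and keeps this set small using balanced separators. From Wood~\cite{Wood25} we take the idea that a vertex in the set pays for its next bag by bringing a neighbour into that bag. (Neighbours are added in a similar way in the tree-partition argument in~\cite{DO95}.)

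If every vertex brings in a neighbour at every step, then the set doubles, and halving it gains nothing. Wood therefore proves a stronger separator lemma, in which the union of two bags divides the set by three. The spread is then bounded through an auxiliary notion, `slick' tree-decompositions, and the degree through a lemma on grouping components. Bodlaender and Groenland~\cite{BG26} manage with halving by letting most vertices wait at each step, and this waiting is what costs them a constant factor in the spread.

Our observation is that some waiting is free. An edge counts towards the degree of both its ends. So if $v$ brings in $w$, then the edge $vw$ pays for a bag of $w$ as well as a bag of $v$, and $w$ may sit out the next step. The set now grows like the Fibonacci numbers, at a rate less than 2, and halving is enough. The three auxiliary ingredients above are no longer needed: the spread is bounded by adding up degrees, and the tree branches at most three ways because a single bag of a binary tree-decomposition does.

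Section~\ref{Separators} recalls the classical separator lemma, and Section~\ref{SmallSpread} proves Theorem~\ref{Main}. These two sections form a complete proof of Theorem~\ref{Wood}. Theorem~\ref{Eight} is proved in Section~\ref{SmallerWidth}. We do not address the separate results in~\cite{Wood25} on the number of bags.

\section{Balanced Separators}
\label{Separators}

A \defn{split} of a graph $G$ is a partition $(X;C_1,\dots,C_m)$ of $V(G)$ into possibly empty sets, such that no edge joins $C_i$ to $C_j$ for $i\neq j$. For a \defn{weighting} $\gamma:V(G)\to\mathbb{R}_{\geq0}$, let $\gamma(C):=\sum_{v\in C}\gamma(v)$ and $\gamma(G):=\gamma(V(G))$.

The following is a standard form of the separator lemma of Robertson and Seymour~\cite{RS-II}. Theorem~\ref{Main} needs only the case $\alpha=\frac12$.

\begin{lem}
\label{Split}
Let $G$ be a graph with $\tw(G)\leq t-1$, let $\gamma$ be a weighting of $G$, and let $\alpha\in[0,1]$. Then $G$ has a split $(X;C_1,C_2,C_3)$ with $|X|\leq t$, such that $C_1$ and $C_2$ each have weight at most $\alpha\,\gamma(G)$, and $C_3$ has weight at most $(1-\alpha)\,\gamma(G)$.
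\end{lem}

\begin{proof}
Take a rooted tree-decomposition $(B_x:x\in V(T))$ of $G$ with bags of size at most $t$. By duplicating bags, we may assume that each node has at most two children. Let $V_x$ be the union of the bags at $x$ and its descendants. Choose a deepest node $x$ with $\gamma(V_x)\geq\alpha\,\gamma(G)$; the root is a candidate. Let $X:=B_x$ and $C_3:=V(G)\setminus V_x$. For $i\in\{1,2\}$, let $C_i:=V_y\setminus X$ where $y$ is the $i$-th child of $x$, or $C_i:=\emptyset$ if there is no such child. Each vertex outside $X$ appears in just one component of $T-x$, so this is a split. The weight bounds hold by the choice of $x$.
\end{proof}

\section{Small Spread and Degree}
\label{SmallSpread}

The induction carries two disjoint sets of vertices, $H$ (\defn{heavy}) and $L$ (\defn{light}). Heavy vertices must pay for the root bag with an edge, while light vertices may wait. Accordingly, define the \defn{budget} of a vertex $v$ in $(G,H,L)$ to be
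\[
b(v):=\begin{cases}\deg_G(v)&\text{if }v\in H,\\ \deg_G(v)+1&\text{otherwise.}\end{cases}
\]

\begin{lem}
\label{Induction}
Let $t$ be a positive integer, and let $G$ be a graph with $\tw(G)\leq t-1$ and no isolated vertices. Let $H,L\subseteq V(G)$ be disjoint sets with $3|H|+2|L|\leq18t$. Then $G$ has a rooted tree-decomposition in which the root bag contains $H\cup L$, each bag has size at most $13t$, each node has at most three children, and each vertex $v$ has spread at most $b(v)$.
\end{lem}

\begin{proof}
We use induction on the total budget $\sum_v b(v)$. If $G$ has no vertices, take one empty bag. Otherwise we may assume that $H\cup L\neq\emptyset$, since putting a vertex in $L$ changes no budget.

\medskip\noindent\emph{The root bag.}
Choose one edge at each vertex of $H$. Let $F$ be the set of chosen edges, and let $M$ be the set of their ends outside $H\cup L$. So $|M|\leq|H|$. Let $\gamma$ be $3$ on $H\cup L$, $2$ on $M$, and $0$ elsewhere. Then
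\begin{equation}
\label{Growth}
\gamma(G)\leq5|H|+3|L|\leq\tfrac53\,(3|H|+2|L|)\leq30t.
\end{equation}
By Lemma~\ref{Split}, $G$ has a split $(X;C_1,C_2,C_3)$ with $|X|\leq t$ and each $\gamma(C_i)\leq15t$. The root bag is $R:=H\cup L\cup M\cup X$, which satisfies
\begin{equation}
\label{Bag}
|R|\leq2|H|+|L|+|X|\leq\tfrac23\,(3|H|+2|L|)+|X|\leq13t.
\end{equation}

\medskip\noindent\emph{The pieces.}
Let $G_i$ consist of the edges of $G-F$ that meet $C_i$, together with their ends. These subgraphs are edge-disjoint and have no isolated vertices, and $V(G_i)\subseteq C_i\cup X$. Partition $R\cap V(G_i)$ into
\[
H_i:=(H\cup L\cup X)\cap V(G_i)\qquad\text{and}\qquad L_i:=(M\setminus X)\cap V(G_i).
\]
Then
\begin{equation}
\label{Piece}
3|H_i|+2|L_i|\leq\gamma(C_i)+3|X|\leq18t.
\end{equation}
Let $b_i(v)$ be the budget of $v$ in $(G_i,H_i,L_i)$, or $0$ if $v\notin V(G_i)$. We claim that
\begin{equation}
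\label{Budget}
\sum_i b_i(v)\leq\begin{cases}b(v)-1&\text{if }v\in R,\\ b(v)&\text{otherwise.}\end{cases}
\end{equation}
If $v\in H\cup L\cup X$, then $v$ is heavy in every $G_i$ that contains it, so the sum is at most $\deg_{G-F}(v)$. This is at most $b(v)-1$, since each vertex of $H$ is an end of an edge in $F$. Any other vertex $v$ lies in at most one $G_i$, so the sum is at most $\deg_{G-F}(v)+1$. This is at most $b(v)$, and is at most $b(v)-1$ if $v\in M$, since then $v$ is an end of an edge in $F$. This proves~\eqref{Budget}.

\medskip\noindent\emph{Gluing.}
Since $R\neq\emptyset$, \eqref{Piece} and~\eqref{Budget} show that induction applies to each $(G_i,H_i,L_i)$. Make the roots of the resulting tree-decompositions the children of a new root with bag $R$. An edge of $G$ in no $G_i$ belongs to $F$ or has both ends in $X$, so its ends are in $R$. A vertex outside $R$ lies in exactly one $G_i$ (as it is not isolated), and a vertex in $R$ lies in the root bag of every $G_i$ that contains it. So we have a tree-decomposition of $G$. Its bags have size at most $13t$ by~\eqref{Bag}, and each vertex $v$ has spread at most $b(v)$ by~\eqref{Budget}.
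\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Delete the isolated vertices of $G$, and apply Lemma~\ref{Induction} with $t=k+1$ and $H=L=\emptyset$. Give each isolated vertex a bag of its own, and hang these bags in a path below a childless node.
\end{proof}

\section{Smaller Width}
\label{SmallerWidth}

To prove Theorem~\ref{Eight}, we keep the induction and split twice at each step instead of once.

\begin{lem}
\label{Twice}
Let $G$ be a graph with $\tw(G)\leq t-1$, and let $\gamma$ be a weighting with $\gamma(G)\leq15t$. Then $G$ has a split $(X;C_1,\dots,C_5)$ such that $|X|\leq2t$ and $\gamma(C_i)+3|N_G(C_i)|\leq9t$ for each $i$.
\end{lem}

\begin{proof}
Lemma~\ref{Split} with $\alpha=\frac25$ gives a split $(Y;C_1,C_2,D)$ with $|Y|\leq t$, $\gamma(C_1),\gamma(C_2)\leq6t$ and $\gamma(D)\leq9t$. The required bound holds for $i\in\{1,2\}$, since $N_G(C_i)\subseteq Y$.

Let $G':=G[D\cup Y]$, and let $\gamma'$ equal $\gamma$ on $D$ and $3$ on $Y$. So $\gamma'(G')\leq12t$. Lemma~\ref{Split} with $\alpha=\frac12$ gives a split $(Z;D_3,D_4,D_5)$ of $G'$ with $|Z|\leq t$ and each $\gamma'(D_i)\leq6t$. Let $X:=Y\cup Z$, and let $C_i:=D_i\setminus Y$ for $i\in\{3,4,5\}$. For these $i$ we have $C_i\subseteq D$, so every edge of $G$ that meets $C_i$ is in $G'$. Hence $N_G(C_i)\subseteq(D_i\cap Y)\cup Z$. Therefore $(X;C_1,\dots,C_5)$ is a split of $G$, and $\gamma(C_i)+3|N_G(C_i)|\leq\gamma'(D_i)+3|Z|\leq9t$.
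\end{proof}

\begin{proof}[Proof of Theorem~\ref{Eight}]
We claim that Lemma~\ref{Induction} holds with $18t$, $13t$ and `three children' replaced by $9t$, $8t$ and `five children'. In its proof, \eqref{Growth} now gives $\gamma(G)\leq15t$, so we may take the split from Lemma~\ref{Twice}. Then~\eqref{Bag} becomes $|R|\leq6t+2t=8t$. Since $V(G_i)\subseteq C_i\cup N_G(C_i)$, \eqref{Piece} becomes
\[
3|H_i|+2|L_i|\leq\gamma(C_i)+3|N_G(C_i)|\leq9t.
\]
The proof of~\eqref{Budget} and the gluing step are valid for any split, which proves the claim. The theorem follows exactly as Theorem~\ref{Main} did.
\end{proof}

\section{Open Problem}

What is the infimum of the numbers $c$ such that every graph of treewidth $k$ has a tree-decomposition of width at most $(c+o(1))k$ in which every vertex $v$ has spread at most $\deg(v)+1$? Theorem~\ref{Eight} gives an upper bound of 8. Bodlaender, Groenland, Norin and Rahman~\cite{BGNR} proved a lower bound of 3, which holds even if the spread may be any constant multiple of $\deg(v)+1$.

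\end{document}
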